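\documentclass[10pt,oneside,a4paper,reqno]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=magenta,citecolor=cyan,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\w}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Ran}{Ran}

\begin{document}

\title[Synchronisation of a forced impurity]{Synchronisation of a periodically forced impurity in the isotropic XY chain: a short proof}
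\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the isotropic XY chain with a time-periodic transverse field on one site. A theorem of Corsi and Genovese, obtained by renormalising a perturbation series, states that for weak fields and non-resonant frequencies the wave function of the impurity approaches a periodic solution of the asymptotic equation at the rate $t^{-1/2}$. We give a short proof based on unitarity and on the Fredholm alternative at the two edges of the band. It works for every field strength and every frequency, the resonant ones included.

\medskip
\noindent\textbf{MSC:} 82C10, 45D05, 35Q41.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Consider $N$ spins with isotropic XY interaction and free ends, driven by a transverse field at the site $\kappa$:
\[
H_N(t)=-g\sum_{j=1}^{N-1}\big(\sigma^x_j\sigma^x_{j+1}+\sigma^y_j\sigma^y_{j+1}\big)-hV(\w t)\sigma^z_\kappa\,,\qquad g,h,\w>0\,.
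\]
The profile $V$ is real and analytic, that is, for some $C_0,\sigma>0$,
\[
V(\varphi)=\sum_{k\in\Z}V_ke^{\ii k\varphi}\,,\qquad V_{-k}=\overline{V_k}\,,\qquad |V_k|\le C_0e^{-\sigma|k|}\,.
\]

The Jordan--Wigner transformation makes the model quasi-free. As $N\to\infty$, its evolution from an initial time $t_0$ is encoded in a single function $\psi_{t_0}(\xi,t)$, where $\xi\in[-1,1]$ parametrises the energy band \cite{ABGM,G,CG17}. This function is the unique continuous solution of the Volterra equation
\begin{equation}\label{finite}
(1+\ii hW_{t_0})\psi=1\,,\qquad
W_{t_0}f(\xi,t):=\int_{t_0}^tJ_0(g(t-s))\,e^{\ii g\xi(t-s)}V(\w s)f(\xi,s)\dd s\,,
\end{equation}
where $J_n$ is the Bessel function of order $n$. The asymptotic equation is
\begin{equation}\label{asym}
(1+\ii hW_\infty)\psi=1\,,
\end{equation}
where $W_\infty f$ is the improper integral obtained by letting $t_0\to-\infty$ in $W_{t_0}f$. As in \cite{CG17,CG22}, the same letter denotes a function of $\xi$ and its Fourier transform, a function of the site $x\in\Z$:
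\[
f(x)=\frac1{2\pi}\int_{-\pi}^{\pi}e^{\ii qx}f(\xi=\cos q)\dd q\,.
\]
This map is an isometry from $\HH:=L^2\big([-1,1],\frac{\mathrm{d}\xi}{\pi\sqrt{1-\xi^2}}\big)$ into $\ell^2(\Z)$. We prove the following.

\begin{theorem}\label{main}
Let $g,h,\w>0$ be arbitrary. There is a periodic function
\[
\psi_\infty(\xi,\w t)=\sum_{k\in\Z}c_k(\xi)e^{\ii k\w t}\,,\qquad \|c_k\|_{\HH}\le C_ae^{-a|k|}\quad\text{for every }a\in(0,\sigma)\,,
\]
which solves \eqref{asym} for almost every $\xi$ and all $t$. In particular $\psi_\infty(x,\w t)\in L^2_xC^\w_t(\Z\times\R)$, that is, it is square summable in $x$ and analytic in $t$. Moreover, for every $x\in\Z$,
\begin{equation}\label{rate}
|\psi_{t_0}(x,t)-\psi_\infty(x,\w t)|\le\frac{C_x}{\sqrt{t-t_0}}\qquad\text{for all }t>t_0\,.
\end{equation}
\end{theorem}

Under the additional hypotheses $2g/\w\notin\N$ and $h<\gamma_0\w$, with a small explicit $\gamma_0=\gamma_0(\w,g,V)$, this is the main result of Corsi and Genovese \cite[Theorem 1.1]{CG22}. They had treated high frequencies earlier in \cite{CG17}. Theorem \ref{main} shows that one can take $\gamma_0=\infty$. It also covers the resonant frequencies $2g/\w\in\N$, which are left open in \cite{CG22}.

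The estimate has to be read at fixed $x$, here as well as in \cite[Theorem 1.1]{CG22}. Indeed for $V\equiv1$ and any $h>0$ there is a bound state, and then \eqref{rate} holds neither uniformly in $x$ nor with $\xi$ in place of $x$; see Remark \ref{counter}. For completeness we also prove these two stronger estimates under explicit conditions. From now on we set $g=1$, which amounts to replacing $(t,h,\w)$ by $(gt,h/g,\w/g)$.

\begin{prop}\label{uniform}
Assume that $\eps:=\min\{1,\w,\inf_{k\in\N}|k\w-2|\}>0$, and that for some integer $m\ge1$ one of the following holds:
\begin{itemize}
\item[(a)] $m\w<2$ and $4h\|V\|_\infty^2<\eps|V_m|$;
\item[(b)] $V_k=0$ whenever $|k|\w<2$, and $4h\|V\|_\infty^3<\eps|V_m|^2(m\w)^{-2}$.
\end{itemize}
Then $\psi_\infty$ is continuous in $\xi$, and $|\psi_{t_0}-\psi_\infty|\le C(t-t_0)^{-1/2}$ uniformly in $\xi$, hence also in $x$.
\end{prop}

For non-resonant $\w$ and small $h$ this covers every $V\ne0$ of zero mean, which is the case in which the estimate in $\xi$ is outlined in \cite[Appendix]{CG22}. Proposition \ref{uniform} plays no role in the proof of Theorem \ref{main}.

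In \cite{CG17,CG22} the solution of \eqref{asym} is constructed first. Its Neumann series is singular at the points $\xi\in\pm1+\w\Z$, so it is rearranged by a tree expansion, and the renormalised denominators are bounded from below case by case. The convergence of $\psi_{t_0}$ then requires a separate analysis of iterated oscillatory integrals.

We prove convergence first, and obtain the periodic solution as the limit. By unitarity $\psi_{t_0}(\cdot,t)$ is a unit vector of $\HH$, so the limit is square integrable without any bound on denominators. Unitarity also reduces \eqref{rate} to the boundedness of $\psi_{t_0}$ at the two edges $\xi=\pm1$. There the Fredholm alternative provides a bounded approximate solution with two terms, whose error is integrable in time. No expansion in $h$ is made, and no distinction between different $V$ or $\w$ is needed.

Several ingredients are classical. Controlling a unitary evolution through an integrable error is the idea of Cook's method \cite{Cook}. The limit $t_0\to-\infty$ is a matrix element of a wave operator; for the existence and completeness of wave operators under periodic forcing see \cite{Y} and, on graphs, \cite{IK}. The Fredholm alternative, and the fact that a Floquet bound state has no component in the open channels, are central to the work of Costin, Costin, Lebowitz and Rokhlenko on ionisation by fields of arbitrary strength \cite{CCLR,CCL}; see also \cite{CDFM,GJY}. Those papers study a resolvent as a function of the spectral parameter, as we do in the Appendix, whereas Theorem \ref{main} needs the Fredholm alternative at two points only. Finally, the kernel $J_1(t)/t$ used below is familiar from transparent boundary conditions for lattice equations; see for instance \cite{AYEM}.

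\medskip

Section \ref{setup} rewrites the equation and records the consequences of unitarity. Section \ref{proof} deduces Theorem \ref{main} from the bound at the edges of the band, which is proved in Section \ref{edges}. The Appendix contains the proof of Proposition \ref{uniform} and the counterexample mentioned above.

\section{Set-up}\label{setup}

We write
\[
v(t):=hV(\w t)\,,\qquad v_k:=hV_k\,,\qquad p:=2\pi/\w\,,\qquad e_\la(t):=e^{-\ii\la t}\,.
\]
The indicator function of $[0,\infty)$ is $\theta$, that of $[t_0,\infty)$ is $\theta_{t_0}$, and $\delta$ is the Dirac mass at $0$. Constants may depend on $h,\w,V$, but never on $t$ or $t_0$.

We use the following standard facts on Bessel functions \cite{W}. One has $J_0'=-J_1$, $J_1'=J_0-J_1/t$ and, for $x\in\Z$ and $t>0$,
\begin{equation}\label{bessel}
\ii^xJ_x(t)=\frac1{2\pi}\int_{-\pi}^\pi e^{\ii qx+\ii t\cos q}\dd q
=\frac{e^{\ii(t-\pi/4)}+(-1)^xe^{-\ii(t-\pi/4)}}{\sqrt{2\pi t}}+O_x(t^{-3/2})\,.
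\end{equation}
Set $G:=\theta J_0$ and $K(t):=\theta(t)J_1(t)/t$. For $\Im z>0$ their Laplace transforms $\hat f(z):=\int e^{\ii zt}f(t)\dd t$ are
\begin{equation}\label{laplace}
\hat G(z)=\frac1{d(z)}\,,\qquad \hat K(z)=d(z)+\ii z\,,\qquad\text{where } d(z):=\sqrt{1-z^2}\,,\quad\Re d(z)>0\,.
\end{equation}
The boundary values of $d$ on the real axis are $d(\la)=\sqrt{1-\la^2}$ for $|\la|\le1$, and $d(\la)=-\ii\sign(\la)\sqrt{\la^2-1}$ for $|\la|>1$.

By \eqref{bessel} the kernel $K$ is integrable. For real $\la\ne\pm1$ and $t\ge1$, \eqref{bessel} and one integration by parts give
\begin{equation}\label{tails}
\Big|\int_t^\infty G(s)e^{\ii\la s}\dd s\Big|\le\frac{C_\la}{t^{1/2}}\,,\qquad
\Big|\int_t^\infty K(s)e^{\ii\la s}\dd s\Big|\le\frac{C_\la}{t^{3/2}}\,,\qquad
C_\la=C+\frac{C}{\big||\la|-1\big|}\,.
\end{equation}
By Abel's theorem the formulas \eqref{laplace} thus remain valid for real $z$, the first one as an improper integral and for $z\neq\pm1$.

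Define, with derivatives in the sense of distributions,
\[
Du:=u'+K*u\,,\qquad Au:=Du+\ii vu\,.
\]
By \eqref{laplace}, $De_\la=d(\la)e_\la$ and $DG=\delta$. In particular $D$ is the inverse of convolution with $G$ on distributions supported in a half-line $[t_0,\infty)$. In terms of $u_\xi:=\theta_{t_0}e_\xi\,\psi_{t_0}(\xi,\cdot)$, equation \eqref{finite} reads $u_\xi+\ii G*(vu_\xi)=\theta_{t_0}e_\xi$, or equivalently
\begin{equation}\label{Aform}
Au_\xi=D(\theta_{t_0}e_\xi)\,.
\end{equation}

The constant function $1$ is a unit vector of $\HH$. Let $U(t,s)$ be the unitary propagator of the bounded self-adjoint operators $H(t):=\xi+v(t)\langle1,\cdot\,\rangle1$ on $\HH$, so that $\ii\partial_tU=H(t)U$. Set
\[
R(t,s):=\langle1,U(t,s)1\rangle\,,\qquad\text{and note that}\qquad |R(t,s)|\le1\,.
\]

\begin{lemma}\label{duhamel}
\textup{(i)} Let $u$ vanish for $t<t_0$ and be continuous on $[t_0,\infty)$. If $Au=\mu$ is a locally finite measure, then $u(t)=\int_{[t_0,t]}R(t,s)\dd\mu(s)$. In particular $\sup|u|$ is at most the total variation of $\mu$.

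\textup{(ii)} For $t\ge t_0$ one has $\|\psi_{t_0}(\cdot,t)\|_\HH=1$ and
\begin{equation}\label{formula}
\psi_{t_0}(\xi,t)=1-\ii\int_{t_0}^tR(t,s)v(s)e^{\ii\xi(t-s)}\dd s\,.
\end{equation}
\end{lemma}

\begin{proof}
(i) Since $\langle1,e^{-\ii\xi t}1\rangle=J_0(t)$, Duhamel's formula for $U$ gives
\[
R(t,s)+\ii\int_s^tJ_0(t-\tau)v(\tau)R(\tau,s)\dd\tau=J_0(t-s)\,.
\]
Integrating in $\mathrm{d}\mu(s)$, we see that $w(t):=\int_{[t_0,t]}R(t,s)\dd\mu(s)$ solves $w+\ii G*(vw)=G*\mu$. Convolving $Au=\mu$ with $G$ shows that $u$ solves the same Volterra equation. Hence $u=w$.

(ii) By \eqref{Aform}, $A(u_\xi-\theta_{t_0}e_\xi)=-\ii v\theta_{t_0}e_\xi$, so \eqref{formula} follows from (i). The unit vector $e^{-\ii\xi(t-s)}U(s,t)1$ equals $1$ at $s=t$, and its derivative in $s$ is $-\ii\overline{R(t,s)}v(s)e^{-\ii\xi(t-s)}$. By \eqref{formula} it is therefore the complex conjugate of $\psi_s(\cdot,t)$.
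\end{proof}

\section{Proof of the Theorem}\label{proof}

Denote by $\psi^\pm_{t_0}(t)$ the value of $\psi_{t_0}(\xi,t)$ at $\xi=\pm1$. The following bound is proved in Section \ref{edges}.

\begin{prop}\label{edge}
There is a constant $C$ such that $|\psi^\pm_{t_0}(t)|\le C$ for all $t\ge t_0$.
\end{prop}

\begin{proof}[Step 1: convergence]
By \eqref{formula}, $\partial_s\psi_s(\xi,t)=\ii R(t,s)v(s)e^{\ii\xi(t-s)}$. We take the Fourier transform and use \eqref{bessel} together with $|R|\le1$:
\begin{equation}\label{derivative}
\begin{aligned}
\partial_s\psi_s(x,t)&=\ii R(t,s)v(s)\,\ii^xJ_x(t-s)\\
&=\frac{\partial_s\big[e^{-\ii\pi/4}\psi_s^+(t)+(-1)^xe^{\ii\pi/4}\psi^-_s(t)\big]}{\sqrt{2\pi(t-s)}}+O_x\big((t-s)^{-3/2}\big)\,.
\end{aligned}
\end{equation}
The square bracket is bounded by Proposition \ref{edge}. Integrating by parts over $s\in[t_1,t_0]$ we obtain
\[
|\psi_{t_0}(x,t)-\psi_{t_1}(x,t)|\le\frac{C_x}{\sqrt{t-t_0}}\,,\qquad t_1<t_0<t\,.
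\]
Hence $\psi_{t_0}(x,t)$ has a limit as $t_0\to-\infty$, which is continuous in $t$. The limit has period $p$ because $\psi_{t_0+p}(x,t+p)=\psi_{t_0}(x,t)$. We call it $\psi_\infty(x,\w t)$, and \eqref{rate} follows. Since the $\psi_{t_0}(\cdot,t)$ are unit vectors, they also converge weakly in $\HH$, and $\|\psi_\infty(\cdot,\w t)\|_\HH\le1$.
\end{proof}

\begin{proof}[Step 2: analyticity]
Let $c_k:=p^{-1}\int_0^pe^{-\ii k\w t}\psi_\infty(\cdot,\w t)\dd t$, so that $\|c_k\|_\HH\le1$. For $t>t_0$, equation \eqref{Aform} reads
\[
(\partial_t-\ii\xi+\ii v(t))\psi_{t_0}(\xi,t)+\int_0^{t-t_0}\!K(s)e^{\ii\xi s}\psi_{t_0}(\xi,t-s)\dd s=-\ii\xi+\int_0^{t-t_0}\!K(s)e^{\ii\xi s}\dd s\,.
\]
Multiply by $e^{-\ii k\w t}$, average over $[0,p]$, integrate the term with $\partial_t$ by parts, and take the weak limit $t_0\to-\infty$. Dominated convergence applies because $K\in L^1$, and the boundary terms cancel in the limit by periodicity. By \eqref{laplace} the result is
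\begin{equation}\label{fourier}
d(\xi-k\w)\,c_k+\ii\sum_{l\in\Z}v_{k-l}\,c_l=d(\xi)\,\delta_{k,0}\qquad\text{in }\HH\,.
\end{equation}

Fix $a\in(0,\sigma)$ and set $B:=\sum_k|v_k|e^{a|k|}$ and $L:=(2+2B)/\w$. For $n\in\N$ let $w_k:=e^{a\min(|k|,n)}$ and $M_n:=\sup_kw_k\|c_k\|_\HH<\infty$. If $|k|\le L$, then $w_k\|c_k\|_\HH\le e^{aL}$. If $|k|>L$, then $|d(\xi-k\w)|\ge|k|\w-2>2B$, so \eqref{fourier} and $w_k\le e^{a|k-l|}w_l$ give $w_k\|c_k\|_\HH\le M_n/2$. Therefore $M_n\le e^{aL}$, and letting $n\to\infty$ we get
\[
\|c_k\|_\HH\le e^{aL}e^{-a|k|}\,.
\]
Thus $\psi_\infty$ is the sum of its Fourier series, and for every $a<\sigma$ the sums $\sum_ke^{a|k|}|c_k(\xi)|$ and $\sum_ke^{a|k|}|c_k(x)|$ belong to $\HH$ and to $\ell^2(\Z)$ respectively. In particular $\psi_\infty\in L^2_xC^\w_t$.
\end{proof}

\begin{proof}[Step 3: the limit solves \eqref{asym}]
For almost every $\xi$ we have $\xi\notin\pm1+\w\Z$ and $\sum_k|c_k(\xi)|<\infty$, and all the equations \eqref{fourier} hold. For such $\xi$, \eqref{tails} shows that $\int_0^TJ_0(s)e^{\ii(\xi-k\w)s}\dd s\to1/d(\xi-k\w)$ as $T\to\infty$, uniformly in $k$. So $W_\infty\psi_\infty$ exists and can be computed term by term:
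\[
\ii hW_\infty\psi_\infty=\sum_{k\in\Z}\frac{\ii e^{\ii k\w t}}{d(\xi-k\w)}\sum_{l\in\Z}v_{k-l}c_l
=\sum_{k\in\Z}(\delta_{k,0}-c_k)e^{\ii k\w t}=1-\psi_\infty\,.\qedhere
\]
\end{proof}

\section{Proof of Proposition \ref{edge}}\label{edges}

For $\xi=\pm1$ we shall solve \eqref{Aform}, up to a finite measure, by a function of the form $\eta(t)+(1+t-t_0)^{-1/2}\chi(t)$, where $\eta$ and $\chi$ are $e_\xi$ times periodic functions. The first lemma produces $\eta$ and $\chi$, and the second one controls the error.

For $z\in\R$ let $X_z$ be the Hilbert space of series $\chi=\sum_{\la\in z+\w\Z}\chi_\la e_\la$, with the $e_\la$ as orthonormal basis. The operator $A$ acts in $X_z$ with domain $X^1_z:=\{\chi\in X_z:\sum|\la\chi_\la|^2<\infty\}$. Elements of $X_z^1$ have summable coefficients, by the Cauchy--Schwarz inequality. Let $S$ be the diagonal operator
\[
Se_\la:=s_\la e_\la\,,\qquad s_\la:=\frac{1-\ii\la}{\sqrt\pi}\ \text{ if }\la=\pm1\,,\qquad s_\la:=0\ \text{ otherwise}\,.
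\]

\begin{lemma}\label{fredholm}
\textup{(i)} If $\eta\in X_z^1$ and $A\eta=0$, then $\eta_\la=0$ whenever $|\la|<1$.

\textup{(ii)} For every $f\in X_z$ there are $\eta,\chi\in X^1_z$ such that $A\eta=0$ and $S\eta+A\chi=Sf$.
\end{lemma}

\begin{proof}
The operator $A$ is a bounded perturbation of $\partial_t$, which is skew-adjoint with compact resolvent. So $A$ is Fredholm and $A^*$ has the same domain. Since $v$ is real, $A+A^*$ is diagonal with entries $2\Re d(\la)$, which are positive for $|\la|<1$ and zero otherwise. If $A\eta=0$ or $A^*\eta=0$, then $\langle\eta,(A+A^*)\eta\rangle=0$, and hence $(A+A^*)\eta=0$. This proves (i), and shows that $\ker A^*=\ker A$.

The subspace $Y:=S(\ker A)+\Ran A$ is closed, as $A$ is Fredholm. Let $\zeta\perp Y$. Then $\zeta\in\ker A^*=\ker A$, so $S\zeta\in Y$ and $\langle\zeta,S\zeta\rangle=0$. Since $\Re s_{\pm1}>0$, the vector $\zeta$ has no component with $\la=\pm1$, and thus $\zeta\perp Sf$. Hence $Sf\in Y$.
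\end{proof}

Set $\rho(t):=\theta(t)(1+t)^{-1/2}$. We write $f_1\simeq f_2$ if $f_1-f_2$ is a finite measure.

\begin{lemma}\label{cutoff}
Let $z\in\R$. For all $\la\in z+\w\Z$ one has
\begin{equation}\label{cut}
D(\theta e_\la)\simeq d(\la)\,\theta e_\la+s_\la\,\rho e_\la\,,\qquad D(\rho e_\la)\simeq d(\la)\,\rho e_\la\,,
\end{equation}
and the total variation of the errors is bounded uniformly in $\la\in z+\w\Z$.
\end{lemma}

\begin{proof}
Let first $\la\ne\pm1$. Such points of $z+\w\Z$ stay at a positive distance from $\pm1$. By the definition of $D$,
\[
D(\theta e_\la)-d(\la)\theta e_\la=\delta-\theta(t)e_\la(t)\int_t^\infty K(s)e^{\ii\la s}\dd s\,,
\]
so the first relation follows from \eqref{tails}. The second is obtained by convolving the first with the measure $e_\la\rho'$. Indeed this measure has total variation $2$, and $(\theta e_\la)*(e_\la\rho')=\rho e_\la$.

Let now $\la=\pm1$, so that $d(\la)=0$. The Laplace transform of $D(\theta e_\la)$ at a point $\zeta$ is $\ii d(\zeta)/(\zeta-\la)=-\ii(\zeta+\la)/d(\zeta)$. Hence
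\[
D(\theta e_\la)=G'-\ii\la G=\delta+b\,,\qquad b:=-\theta\,(J_1+\ii\la J_0)\,.
\]
By \eqref{bessel}, $r:=b-s_\la\rho e_\la$ is $O((1+t)^{-3/2})$, which gives the first relation. On $(0,\infty)$ we have $b'=-\ii\la b+K$, so $r'=-\ii\la r+K-s_\la\rho'e_\la$ is integrable there, and thus $Dr\simeq0$. Finally $DG=\delta$ and $D\delta=\delta'+K$ give
\[
s_\la D(\rho e_\la)\simeq Db=D(G'-\ii\la G-\delta)=-\ii\la\delta-K\simeq0\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{edge}]
Let $\xi=\pm1$. By Lemma \ref{fredholm} there are $\eta,\chi\in X^1_\xi$, independent of $t_0$, with $A\eta=0$ and $S\eta+A\chi=Se_\xi$. Set
\[
w:=\theta_{t_0}\eta+\rho_{t_0}\chi\,,\qquad\rho_{t_0}:=\rho(\,\cdot-t_0)\,.
\]
The operator $D$ commutes with translations, and translating $e_\la$ multiplies it by a phase. So \eqref{cut} holds for $\theta_{t_0}$ and $\rho_{t_0}$, with the same bounds on the errors. Summing it against the summable coefficients of $\eta$ and $\chi$, and then using \eqref{cut} for $\la=\xi$ and \eqref{Aform}, we find
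\[
Aw\simeq\theta_{t_0}A\eta+\rho_{t_0}(S\eta+A\chi)=\rho_{t_0}Se_\xi\simeq D(\theta_{t_0}e_\xi)=Au_\xi\,.
\]
Thus $A(u_\xi-w)$ is a measure whose total variation is bounded uniformly in $t_0$. By Lemma \ref{duhamel}(i), $|u_\xi-w|\le C$. Since $|w|\le\sup|\eta|+\sup|\chi|$ and $|u_\xi(t)|=|\psi^\pm_{t_0}(t)|$, the proposition follows.
\end{proof}

The proof of Theorem \ref{main} is now complete.

\appendix

\section{Proof of Proposition \ref{uniform}}\label{appendix}

We first exclude bound states and threshold resonances, and then deduce that $R$ decays. The sum in \eqref{second} below corresponds to the second-order term resummed in \cite{CG22}. The passage from regularity of a resolvent to decay in time is the classical one of \cite{JK}.

\begin{proof}[Step 1: $A$ is injective on $X^1_z$ for every real $z$]
Set $\nu:=\|v\|_\infty$. Since $|v_m|\le\nu$, either hypothesis gives $\nu<\eps/4$. Suppose that $A\eta=0$ with $\eta\ne0$. Then $\|D\eta\|\le\nu\|\eta\|$, so $|d(\la)|\le\nu$ for some $\la\in z+\w\Z$, and we may take $z$ to be this point. Complex conjugation changes $(z,v)$ into $(-z,-v)$ and preserves the hypotheses, so we may assume $z\ge0$. Then $|z-1|\le|d(z)|^2\le\eps/2$.

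Write $\eta=\sum_k\eta_ke_{z-k\w}$ and $d_k:=d(z-k\w)$, so that
\begin{equation}\label{kernel}
d_k\eta_k+\ii\sum_lv_{k-l}\eta_l=0\,.
\end{equation}
For $k\ne0$ both numbers $|z-k\w\pm1|$ are at least $\eps/2$, and one of them is at least $1$. Hence $\nu/|d_k|\le\beta:=\nu\sqrt{2/\eps}\le1/2$. By \eqref{kernel}, $\eta^\perp:=\eta-\eta_0e_z$ satisfies $\|\eta^\perp\|\le\beta(|\eta_0|+\|\eta^\perp\|)$. So we can normalise $\eta_0=1$, and then $\|\eta^\perp\|\le2\beta$. Using \eqref{kernel} once more,
\[
\eta_k=-\ii v_k/d_k+r_k\quad(k\ne0)\,,\qquad\|r\|_{\ell^2}\le2\beta^2=4\nu^2/\eps\,.
\]

In case (a) we have $|z-m\w|<1$, so $0<d_m\le1$, and $\eta_m=0$ by Lemma \ref{fredholm}(i). This gives $|v_m|\le4\nu^2/\eps$, contrary to the hypothesis.

In case (b) we have $v_0=0$, and \eqref{kernel} with $k=0$ gives
\begin{equation}\label{second}
\Big|d_0+\sum_{k\w>2}|v_k|^2\Big(\frac1{d_k}+\frac1{d_{-k}}\Big)\Big|\le\frac{4\nu^3}\eps\,.
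\end{equation}
Here $\Im d_0\le0$. Since $z\ge1/2$, for $k\w>2$ we also have
\[
-\Im\Big(\frac1{d_k}+\frac1{d_{-k}}\Big)=\int_{k\w-z}^{k\w+z}\frac{\la\dd\la}{(\la^2-1)^{3/2}}\ge\int_{k\w-z}^{k\w+z}\frac{\dd\la}{\la^2}\ge\frac1{(k\w)^2}\,.
\]
Hence $|v_m|^2(m\w)^{-2}\le4\nu^3/\eps$, again contrary to the hypothesis.
\end{proof}

\begin{proof}[Step 2: decay]
For $\Im z\ge0$ consider $A(z):=e^{\ii zt}Ae^{-\ii zt}$ as an operator from $H^1(\R/p\Z)$ to $L^2(\R/p\Z)$. It is the sum of $\ii v$ and of the Fourier multiplier $d(z-k\w)=\ii k\w-\ii z+\hat K(z-k\w)$. So it is Fredholm of index zero and norm continuous in $z$. It is injective, by Step 1 if $z$ is real and because $\Re d>0$ otherwise. Thus $A(z)^{-1}$ exists and is norm continuous for $\Im z\ge0$.

For real $z$ let $\Delta(z)$ be the distance from $z$ to $\pm1+\w\Z$. Differentiating $d$, we get $\|\partial_z^jA(z)\|\le C\Delta(z)^{1/2-j}$ for $j=1,2$. On bounded intervals the same bounds follow for $\partial_z^jA(z)^{-1}$.

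Fix $t$ and a measurable $p$-periodic function $\phi$ with $|\phi|\le1$, and let $I_n:=(t-(n+1)p,\,t-np]$. Let $f_z$ be the $p$-periodic function equal to $e^{-\ii z(t-s)}\phi(s)$ for $s\in I_0$, and set
\[
u(s):=e^{\ii z(t-s)}\big(A(z)^{-1}f_z\big)(s)\,,\qquad F(z):=u(t)\,.
\]
Then $Au=e^{\ii znp}\phi$ on $I_n$. If $\Im z>0$, then $u$ decays exponentially at $-\infty$, so the total variation of $A(\theta_{t_0}u)-\theta_{t_0}Au$ tends to zero as $t_0\to-\infty$. Lemma \ref{duhamel}(i), applied to $\theta_{t_0}u$, therefore yields
\[
F(z)=\sum_{n\ge0}a_ne^{\ii znp}\,,\qquad a_n:=\int_{I_n}R(t,s)\phi(s)\dd s\,.
\]
As $F$ is continuous up to the real axis, it is $\w$-periodic there, with Fourier coefficients $a_n$. Moreover $|F^{(j)}|\le C\Delta^{1/2-j}$ for $j=1,2$, uniformly in $t$ and $\phi$. For $n\ge1$ an integration by parts gives
\[
a_n=\frac1{2\pi\ii n}\int_0^\w F'(z)e^{-\ii znp}\dd z\,.
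\]
The set $\{\Delta<1/n\}$ contributes $O(n^{-1/2})$ to the integral, and so does its complement after a second integration by parts. Taking the supremum over $\phi$ we obtain
\begin{equation}\label{decay}
\int_{I_n}|R(t,s)|\dd s\le Cn^{-3/2}\,,\qquad\text{hence}\qquad\int_{-\infty}^{t_0}|R(t,s)|\dd s\le\frac C{\sqrt{1+t-t_0}}\,.
\end{equation}
Proposition \ref{uniform} now follows from \eqref{formula}.
\end{proof}

\begin{rmk}
Under the hypotheses of Proposition \ref{uniform} the $c_k$ are uniformly bounded. Step 2 of Section \ref{proof} can then be run in the supremum norm, so $\psi_\infty$ is analytic in $t$ uniformly in $\xi$. Also, \eqref{derivative}, \eqref{decay} and the van der Corput bound $\sup_x|J_x(t)|\le Ct^{-1/3}$ improve the rate in $x$ to $(t-t_0)^{-5/6}$. In particular \eqref{rate} has no matching lower bound in general.
\end{rmk}

\begin{rmk}\label{counter}
Some hypothesis on $V$ is needed in Proposition \ref{uniform}, however small $h$ is, and likewise in \cite[Proposition 1.2]{CG22}. Let $V\equiv1$. Then $H$ does not depend on time, and it has the eigenvector $(\sqrt{1+h^2}-\xi)^{-1}$, which is not orthogonal to $1$. So the spectral measure of $1$ has an atom, and by Wiener's theorem $R(0,-n)\not\to0$ as $n\to\infty$.

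Let $f(s):=\psi_s(\cdot,0)-\psi_\infty(\cdot,0)$, evaluated at some $\xi$ or at some $x$. By \eqref{formula}, $f^{(4)}$ is bounded uniformly in $s$, $\xi$ and $x$. Suppose that $|f(s)|\le C|s|^{-1/2}$, either for one $\xi$ or uniformly in $x$. The Landau--Kolmogorov inequality $\|f'\|_\infty\le C\|f\|_\infty^{3/4}\|f^{(4)}\|_\infty^{1/4}$ on $(-\infty,-n]$ then gives $|f'(-n)|\le Cn^{-3/8}$. In the first case $|f'(-n)|=h|R(0,-n)|$. In the second, taking $x=n$ in \eqref{derivative}, we have $|f'(-n)|=h|R(0,-n)J_n(n)|$, and $n^{1/3}J_n(n)$ tends to a positive constant \cite{W}. Either way $R(0,-n)\to0$, a contradiction.
\end{rmk}

\end{document}
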